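\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question*}{Motivating Question}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ev}{ev}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\dd}{\mathrm{d}}

\title{Hessenberg varieties, Lax matrices, and quantum cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

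\begin{abstract}
Givental and Kim showed that the Toda lattice governs the quantum cohomology of the flag variety. We extend this theorem to all Hessenberg spaces $H\subseteq\mathfrak{gl}_n$. For each $H$ we construct a Lax matrix from a planar forest. This gives a Catalan family of completely integrable systems, with the Toda lattice at one end and the trigonometric Calogero--Moser system at the other. We prove that the spectral equations of this matrix present the equivariant quantum cohomology of $X(H)=G\times_BH$, at a uniquely determined point of the big quantum product.

The full equivariant quantum cohomology ring of a regular semisimple Hessenberg variety is then shown to be the normalization of the cameral cover of the system, with Tymoczko's dot action permuting the eigenvalues. We also give generators and relations for the invariant part of the non-equivariant ring. For banded Hessenberg spaces, which account for all Fano examples, the Lax matrix is polynomial and the results hold for the small quantum product with no change of variables.
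\end{abstract}

\maketitle

\begin{scriptsize}
\tableofcontents
\end{scriptsize}

\section{Introduction}\label{sec:intro}

\subsection{Motivation and context}
The relations in the quantum cohomology ring of the flag variety are the conserved quantities of the Toda lattice \cite{GK,Kim}. Hessenberg varieties \cite{DS,DPS} have traditionally appeared on the integrable side of this statement, as compactifications of Toda level sets. Abe and Crooks \cite{AC} assembled these compactifications into the family $X(H_0)=G\times_BH_0$, where $H_0$ is the Hessenberg space given by the simple roots. They then extended the Toda lattice to an integrable system on $X(H_0)$.

There is a family $X(H)\to\mathfrak g$ for every Hessenberg space $H$, and it has a quantum cohomology ring of its own. If $H=\mathfrak g$, then its fibre is the flag variety and one recovers the Toda lattice. If $H=\mathfrak b$, then it is the Grothendieck--Springer family, for which the work of Braverman, Maulik, and Okounkov \cite{BMO} produces the trigonometric Calogero--Moser system. If $H=H_0$, then the general fibre is toric and falls under \cite{Bat,Giv}. For most $H$, however, the general fibre is neither homogeneous nor toric, its anticanonical class is not nef, and even its classical cohomology ring is complicated. This suggests the following question.

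\begin{question*}
Is there, for every Hessenberg space $H$, an explicit completely integrable system that governs the quantum cohomology of $X(H)$ and of its smooth fibres?
\end{question*}

\subsection{Overview of main results}\label{sub:overview}
We answer this question affirmatively for $G=\mathrm{GL}_n(\CC)$. Fix a \emph{Hessenberg function}, i.e.\ a non-decreasing map $h:[n]\to[n]=\{1,\ldots,n\}$ with $h(i)\geq i$. If $H$ is the corresponding Hessenberg space, then
\[
X(H)=\{(V_\bullet,A)\in \mathrm{Fl}_n\times\mathfrak{gl}_n: AV_i\subseteq V_{h(i)}\text{ for all }i\}.
\]
The function $h$ corresponds to a planar forest on the vertex set $[n]$ and to a permutation $w$ (see Subsection \ref{sub:forests}). Write $a\prec b$ if $b$ is a proper ancestor of $a$. We use the following data:
\begin{itemize}
\item the group $\mathcal U_h$ of matrices $u$ with $u_{aa}=1$ whose other entries $u_{ab}$ vanish unless $a\prec b$;
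\item the permutation matrix $\dot w$ whose non-zero entries are $\dot w_{a,w(a)}=1$;
\item the row vector $c$ with $c_a=1$ if $a$ is a root of the forest and $c_a=0$ otherwise;
\item the ring $R=\CC[x_1,\ldots,x_n,t]$, invertible variables $y_1,\ldots,y_n$, and $q_k=y_k/y_{k+1}$;
\item the diagonal matrix $Y$ with entries $Y_j=(-1)^{\delta_j}y_j$, where $\delta_j=\#\{i<j:h(i)\geq j\}$.
\end{itemize}
Call a matrix $M$ \emph{adapted} if, for all $a\prec b$, the entry $M_{ba}$ is $1$ when $b$ is the parent of $a$ and $0$ otherwise. Our Poisson bracket is $\{x_i,y_i\}=y_i$, all other brackets of generators being zero.

\begin{theorem}\label{thm:lax}
There is a unique triple $(L,u,v)$ over $R[[q]]$, consisting of an $n\times n$ matrix $L$, an element $u$ of $\mathcal U_h$, and a column vector $v$, with the following properties:
\begin{itemize}
\item[(i)] $L_{ii}=x_i$ for all $i$, and $L':=Y^{-1}LY$ has entries in $R[[q]]$;
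\item[(ii)] $L$ and $\dot wL'\dot w^{-1}$ are adapted;
\item[(iii)] the matrix $g:=u\dot wY^{-1}$ and the row vector $\phi:=c\dot wY^{-1}$ satisfy
\begin{equation}\label{eq:rankone}
Lg-gL+tg=v\phi.
\end{equation}
\end{itemize}
The functions $F_k:=\tr(\wedge^kL)$, $k\in[n]$, form a completely integrable system.
\end{theorem}

We call this system the \emph{Hessenberg--Toda lattice}. If $h\equiv n$, then $L$ is the tridiagonal Toda matrix, with $L_{k+1,k}=1$ and $L_{k,k+1}=-q_k$. If $h(i)=i$ for all $i$, then $L_{ij}=ty_i/(y_i-y_j)$ for $i\neq j$, which is Moser's matrix for the trigonometric Calogero--Moser system \cite{Mos}.

Now let $T$ be the diagonal torus and let $\TT=T\times\CC^\times$ act on $X(H)$, with the second factor scaling $A$. Regard $x_1,\ldots,x_n$ as the tautological divisor classes, and let $\lambda_1,\ldots,\lambda_n,t$ be the equivariant parameters. Put $\qq=(q_1,\ldots,q_{n-1})$. Each $\tau\in\qq R[[q]]$ determines a big quantum product $\star_\tau$, with $\tau=0$ giving the small product. Write $e_k$ for the elementary symmetric polynomials.

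\begin{theorem}\label{thm:main}
There is a unique $\tau=\tau_h\in\qq R[[q]]$ for which $x_i\mapsto x_i+y_i\,\partial\tau/\partial y_i$ induces an isomorphism of $\CC[\lambda,t][[q]]$-algebras
\[
\CC[x,\lambda,t][[q]]\big/\big(F_1-e_1(\lambda),\ldots,F_n-e_n(\lambda)\big)\xrightarrow{\ \cong\ }QH^*_\TT(X(H))_\tau.
\]
\end{theorem}

The series $\tau_h$ plays the role of the mirror map in toric mirror theorems \cite{Giv,Iri}. One can trade it for a canonical transformation, and so obtain a statement about the small product for every $h$.

\begin{corollary}\label{cor:small}
Let $F^0_k\in R[[q]]$ express $e_k(\lambda)$ in terms of small quantum products of the $x_i$ on $X(H)$. There is a Poisson automorphism of $R[[q]]$, congruent to the identity modulo $\qq$, that sends $F_k^0$ to $F_k$ for all $k$.
\end{corollary}

We next consider the \emph{banded} functions $h(i)=\min(i+p,n)$, $1\leq p\leq n-1$. These define the original Hessenberg varieties of De Mari and Shayman \cite{DS}. They include $H_0$, and they account for all connected regular semisimple Hessenberg varieties that are Fano \cite[Theorem A]{AFZ}. Set $D_i=x_i-x_{i+p}+t$ for $i\leq n-p$.

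\begin{theorem}\label{thm:banded}
If $h$ is banded, then $\tau_h=0$. The entries of $L$ are polynomials in $x,t,q$, determined by $L_{ii}=x_i$, $L'=Y^{-1}LY$, and the terminating recursion
\begin{equation}\label{eq:banded}
\begin{aligned}
L_{ij}&=L'_{i+p,j+p}+D_i &&(i,j\leq n-p,\ i\neq j),\\
L_{ij}&=1\text{ if $i=n-p+1$ or $j=i-1$, and $0$ otherwise}&&(i>n-p,\ j<i),\\
L'_{ij}&=1\text{ if $i=p$ or $j=i+1$, and $0$ otherwise}&&(i\leq p,\ j>i).
\end{aligned}
\end{equation}
\end{theorem}

For example, if $n=3$, then the small equivariant quantum cohomology of $X(H_0)$ is presented by equating coefficients in $\det(s-L)=\prod_i(s-\lambda_i)$, where
\[
L=\begin{pmatrix}x_1&-q_1&-q_1q_2\\ D_2+q_2&x_2&-q_2(D_1+q_1)\\ 1&1&x_3\end{pmatrix}.
\]

Our last result concerns the fibre $X(S,H)$ of $X(H)$ over a diagonal matrix $S$ with distinct eigenvalues. Its cohomology carries Tymoczko's dot action of $\Sn$ \cite{Tym}, and is in general far from being generated by the $x_i$. The lattice nevertheless recovers the whole ring.

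\begin{theorem}\label{thm:fibre}
Let $h$ be arbitrary, take $\tau=\tau_h$, and specialize to $t=0$.
\begin{itemize}
\item[(i)] The ring $QH_T^*(X(S,H))_\tau$ is the normalization of the cameral ring
\[
\mathcal C:=\CC[x,\lambda][[q]]\big/\big(F_1-e_1(\lambda),\ldots,F_n-e_n(\lambda)\big),
\]
and the dot action is induced by permuting the eigenvalues $\lambda_1,\ldots,\lambda_n$.
\item[(ii)] The vector $\bar v:=(v/t)|_{t=0}$ is well-defined, and
\[
QH^*(X(S,H))_\tau^{\Sn}\cong\CC[x][[q]]\big/\big((L\bar v)_1,\ldots,(L\bar v)_n\big).
\]
\end{itemize}
\end{theorem}

Part (ii) is a quantum version of the presentations in \cite{AHHM,AHMMS}. The full non-equivariant ring is the quotient of the normalization in (i) by the $\lambda_i$.

Three limitations should be noted. We treat type A only. Our Novikov variables record the degree of a curve in $\mathrm{Fl}_n$, so that classes in $X(S,H)$ of the same degree are counted together. Finally, if $h$ is not banded, then we obtain $\tau_h$ recursively and not in closed form (but see Remark \ref{rem:weak}).

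\subsection{Connections to earlier and recent research}
Equation \eqref{eq:rankone} is the moment map equation of Kazhdan, Kostant, and Sternberg \cite{KKS}, and its solution by Cauchy matrices in an eigenbasis of $L$ is due to Ruijsenaars \cite{Rui}. What we add is a gauge for this equation depending on $h$.

The principle that equivariant quantum cohomology defines a Lagrangian in a Toda-type phase space is Teleman's \cite{Tel}, and has been developed in \cite{GMP,CCL}. Proposition \ref{prop:geom} is an instance of it, which we derive from Iritani's shift operators \cite{Iri}. The idea of proving a mirror theorem from formal properties of those operators also comes from \cite{Iri}, where the target is toric. Our key step is a converse to this principle (Proposition \ref{prop:rigid}), which identifies a Lagrangian found by linear algebra with a quantum cohomology ring.

Gromov--Witten invariants of any one $X(S,H)$ can be computed by localization, as in \cite{HM}. Analogues of Peterson's theory are studied in \cite{LRY} for Schubert varieties and in \cite{HS} for coordinate rings of Hessenberg varieties. We are not aware of an earlier presentation of the quantum cohomology of $X(H)$ or $X(S,H)$ for general $H$.

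\subsection{Organization}
Section \ref{sec:prelim} fixes conventions and states the results we quote. Section \ref{sec:potentials} introduces a class of generating functions and proves that it is rigid. Section \ref{sec:lattice} proves Theorem \ref{thm:lax} and shows that the lattice has a generating function in this class. Section \ref{sec:family} does the same for quantum cohomology, and then deduces Theorem \ref{thm:main}, Corollary \ref{cor:small}, and Theorem \ref{thm:banded}. Theorem \ref{thm:fibre} is proved in Section \ref{sec:fibre}.

\section{Conventions and preliminaries}\label{sec:prelim}

\subsection{The formal setting}
We work over $\CC$. A \emph{degree} is a vector $d\in\mathbb Z^n$ with $\sum_id_i=0$ whose partial sums $m_k=d_1+\cdots+d_k$ are non-negative. We write $q^d=\prod_kq_k^{m_k}=\prod_iy_i^{d_i}$, and $d'\leq d$ if $d-d'$ is a degree. The coefficient of $q^d$ in a series $f$ is denoted $f_d$. We also set
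\[
\partial_i=y_i\frac{\partial}{\partial y_i},\qquad K=\CC(\lambda,t),\qquad \ell_d=\sum_id_i\lambda_i.
\]
The exterior derivative $\dd$ treats $t$ as a constant.

The following form of Nakayama's lemma follows by passing to associated graded modules. Suppose that a $\CC[[q]]$-linear map from a $\qq$-adically complete module to a module of the form $E[[q]]$ is bijective modulo $\qq$. Then it is bijective.

\subsection{Hessenberg varieties and their cohomology}\label{sub:cohomology}
Let $x_i=c_1^\TT((V_i/V_{i-1})^*)$, let $o\in X(H)$ be the standard flag with $A=0$, and put $\lambda_i=x_i|_o$. The $\TT$-fixed points are the translates $\sigma o$, $\sigma\in\Sn$. The tangent weights at $o$ are
\begin{equation}\label{eq:weights}
\lambda_i-\lambda_j\quad(i<j)\qquad\text{and}\qquad\lambda_i-\lambda_j+t\quad(j\leq h(i)).
\end{equation}
Since $X(H)$ is a vector bundle over $\mathrm{Fl}_n$, we have $H_\TT^*(X(H))=R\otimes_{\CC[\lambda]^{\Sn}}\CC[\lambda]$. Permutation matrices act on this ring by permuting the $\lambda_i$. The invariants are $R$, and the anti-invariants are $R\prod_{i<j}(\lambda_i-\lambda_j)$.

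The variety $X(S,H)$ is smooth and projective, has no odd cohomology, and has the same $T$-fixed points as $\mathrm{Fl}_n$ \cite{DPS}. We again denote the standard flag by $o$. The $T$-stable curves through $o$ are lines indexed by the pairs $i<j\leq h(i)$. Such a line has weight $\lambda_i-\lambda_j$ and joins $o$ to $(i\,j)o$. The dot action is given on fixed points by $(\sigma f)|_{\sigma'o}=\sigma(f|_{\sigma^{-1}\sigma'o})$. The restriction map
\[
\iota^*:H_T^*(X(H))\to H_T^*(X(S,H))
\]
is therefore an $\Sn$-equivariant injection between free $\CC[\lambda]$-modules of rank $n!$.

\subsection{Quantum cohomology and shift operators}\label{sub:quantum}
The map $X(H)\to\mathfrak{gl}_n$ is projective, and $\CC^\times$ contracts $X(H)$ onto $\mathrm{Fl}_n$. The hypotheses of \cite[Section 2.1]{Iri} thus hold, and $\star_\tau$ is defined on $H_\TT^*(X(H))[[q]]$ without localization. A curve $C$ has degree $d$ if $\int_Cx_i=d_i$ for all $i$.

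The subvarieties $X(H)\subseteq\mathrm{Fl}_n\times\mathfrak{gl}_n$ and $X(S,H)\subseteq\mathrm{Fl}_n$ are cut out by regular sections of the globally generated bundle $\mathcal E=G\times_B(\mathfrak{gl}_n/H)$. Their genus-zero virtual classes are the localized Euler classes of the bundle with fibre $H^0(C,f^*\mathcal E)$ at a stable map $f$ \cite{KKP}. Gysin pullback along $\{S\}\to\mathfrak{gl}_n$ takes the first class to the second and commutes with proper pushforward. Hence $\iota^*$ is a ring homomorphism for $\star_\tau$.

We require two results from \cite{Iri}. Set $\hat x_i=x_i+\partial_i\tau$. By \cite[Proposition 2.2]{Iri} and the divisor equation, the fundamental solution $\mathsf M=\mathsf M(\tau)$ is a $K(z)[[q]]$-linear operator on localized cohomology, congruent to the identity modulo $\qq$, that satisfies
\begin{equation}\label{eq:qde}
(z\partial_i+x_i)\,\mathsf M\alpha=\mathsf M(\hat x_i\star_\tau\alpha)
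\end{equation}
for all $\alpha$ independent of $q$. Put $J=(\mathsf M1)|_o$. Then $J=1+\tau|_o/z+\cdots$, where each omitted term is at least quadratic in $\tau$ or counts curves of positive degree.

Now let $\nu$ be a cocharacter of $\TT$ such that $\lim_{s\to0}\nu(s)\xi$ exists for all $\xi\in X(H)$. By \cite[Definitions 3.9 and 3.13, Remarks 3.10--3.12, Theorem 3.14]{Iri}, the shift operator gives a class $\mathbb S_\nu1\in H_\TT^*(X(H))[z][[q]]$ with
\begin{equation}\label{eq:shift}
(\mathsf M\,\mathbb S_\nu1)|_o=q^{d(\nu)}\prod_\beta\frac{\prod_{r\leq0}(\beta+rz)}{\prod_{r\leq-\langle\beta,\nu\rangle}(\beta+rz)}\cdot J\big((\lambda,t)-z\nu\big).
\end{equation}
Here $\beta$ runs over the weights \eqref{eq:weights}, and $d(\nu)_i=\langle x_i|_{o'}-\lambda_i,\nu\rangle$ for any fixed point $o'$ whose tangent weights all pair non-negatively with $\nu$.

\subsection{Planar forests}\label{sub:forests}
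A \emph{planar forest} is a sequence of rooted trees in which the children of each vertex are ordered. Traverse such a forest depth-first from left to right, entering each vertex before its descendants and leaving it after them. Label the vertices $1,\ldots,n$ in the order in which they are left. Let $w(a)$ be the position of $a$ in the order in which they are entered, and let $h(a)$ be the number of vertices entered before $a$ is left. This is the classical bijection between planar forests and Dyck paths, or equivalently Hessenberg functions.

Let $\dep(a)$ be the number of proper ancestors of $a$. We have $w(a)\leq h(a)$, and $a\prec b$ implies that $a<b$ and $w(a)>w(b)$. Counting the vertices that have been entered but not left gives
\begin{equation}\label{eq:depth}
\dep(a)=h(a)-a,\qquad\dep(w^{-1}(j))=j-1-\#\{i:h(i)<j\}=\delta_j.
\end{equation}

\section{Admissible potentials}\label{sec:potentials}

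\subsection{Definition of admissibility}
A \emph{potential} is a series $U\in\qq K[[q]]$. It determines an isomorphism
\[
\chi_U:\CC(x,t)[[q]]\to K[[q]],\qquad x_i\mapsto\lambda_i+\partial_iU.
\]
Potentials are generating functions of canonical transformations, in the following sense.

\begin{lemma}\label{lem:generating}
Let $\lambda_i,\eta_i\in\CC(x,t)[[q]]$ satisfy $\lambda_i\equiv x_i$ and $\eta_i\equiv0$ modulo $\qq$. Use the $\lambda_i$ to identify $\CC(x,t)[[q]]$ with $K[[q]]$, and set
\[
\Omega=\sum_i\dd x_i\wedge\dd\log y_i-\sum_i\dd\lambda_i\wedge(\dd\log y_i+\dd\eta_i).
\]
The following are equivalent:
\begin{itemize}
\item[(i)] $\Omega$ is a $K$-linear combination of the $\dd\lambda_i\wedge\dd\lambda_j$;
\item[(ii)] $\Omega=0$;
\item[(iii)] there is a potential $U$ with $x_i=\lambda_i+\partial_iU$ and $\eta_i=\partial U/\partial\lambda_i$ for all $i$.
\end{itemize}
\end{lemma}

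\begin{proof}
We have $\Omega=\dd\zeta$ for $\zeta=\sum_i(x_i-\lambda_i)\,\dd\log y_i+\sum_i\eta_i\,\dd\lambda_i$. All coefficients of $\zeta$ lie in $\qq K[[q]]$, so (i) and (ii) are equivalent. A closed form of non-zero weight for the scaling of the $y_i$ is exact, by Cartan's formula. Hence (ii) holds if and only if $\zeta=\dd U$ for a potential $U$, and this is (iii).
\end{proof}

For $i\in[n]$ and $I\subseteq[n]$, put
\begin{equation}\label{eq:kappa}
\kappa_i=\frac{\prod_{j>i}(\lambda_i-\lambda_j)}{\prod_{j<i}(\lambda_j-\lambda_i)}\cdot\frac{\prod_{j\leq h(i)}(\lambda_i-\lambda_j+t)}{\prod_{j:\,h(j)\geq i}(\lambda_j-\lambda_i+t)},\qquad A_I=\prod_{i\in I,\,j\notin I}\frac{\lambda_j-\lambda_i+t}{\lambda_i-\lambda_j}.
\end{equation}
Note that $\kappa_i$ is the product of the weights \eqref{eq:weights}, each raised to its coefficient of $\lambda_i$. Given a potential $U$, define
\[
\Gamma_i=y_i^{-1}\kappa_i\,e^{-\partial U/\partial\lambda_i},\qquad\Phi_k(U)=y_1\cdots y_k\sum_{|I|=k}A_I\prod_{i\in I}\Gamma_i\in K[[q]].
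\]
The sums here are the Hamiltonians of the rational Ruijsenaars--Schneider system. Every term of $\Phi_k$ with $I\neq[k]$ lies in $\qq K[[q]]$, so the constant term of $\Phi_k$ is
\begin{equation}\label{eq:leading}
\Phi_{k,0}=A_{[k]}\kappa_1\cdots\kappa_k=\prod_{i\leq k<j\leq h(i)}(\lambda_i-\lambda_j+t).
\end{equation}
Let $R'$ be obtained from $R$ by inverting $x_i-x_j+t$ for all $i,j\in[n]$.

\begin{definition}
A potential $U$ is \emph{admissible} if $e_k(\lambda)\in\chi_U(R[[q]])$ and $\Phi_k(U)\in\chi_U(R'[[q]])$ for all $k\in[n]$.
\end{definition}

\subsection{Rigidity}
If $U$ is admissible, then $\sum_i\lambda_i^2=\chi_U(F)$ for some $F\in R[[q]]$. Comparing coefficients of $q^d$, $d\neq0$, gives
\begin{equation}\label{eq:recursion}
2\ell_dU_d+F_d(\lambda,t)+\big(\text{terms built from $F_{d'}$ and $U_{d'}$ with $d'<d$}\big)=0.
\end{equation}
In particular, $F$ determines $U$, and every $U_d$ lies in $\CC(\lambda)[t]$.

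\begin{proposition}\label{prop:rigid}
Let $U$ and $\tilde U$ be admissible potentials with $U_{d'}=\tilde U_{d'}$ for all $d'<d$. Then $\tilde U_d-U_d$ is a polynomial in $\lambda$ and $t$.
\end{proposition}

\begin{proof}
Assume that $d\neq0$ and put $\Delta=\tilde U_d-U_d$. Regard $R$ and $R'$ as subrings of $K$ via $x_i\mapsto\lambda_i$. By \eqref{eq:recursion}, the series $F$ and $\tilde F$ agree in degrees $d'<d$, and $2\ell_d\Delta=F_d-\tilde F_d\in R$. So $\Delta$ has at worst a simple pole along $\ell_d=0$, and no other pole.

Choose $k$ with $m_k\neq0$. The series $\chi_U^{-1}\Phi_k(U)$ and $\chi_{\tilde U}^{-1}\Phi_k(\tilde U)$ agree in degrees $d'<d$, and their coefficients in degree $d$ differ by
\[
\Phi_{k,0}\sum_{i\leq k}\frac{\partial\Delta}{\partial\lambda_i}+\Delta\sum_id_i\frac{\partial\Phi_{k,0}}{\partial\lambda_i}.
\]
This expression lies in $R'$, and so is regular along $\ell_d=0$. Now $\sum_{i\leq k}\partial\ell_d/\partial\lambda_i=m_k\neq0$, and $\ell_d$ does not divide \eqref{eq:leading}. If $\Delta$ had a pole along $\ell_d=0$, then the first summand would have a double pole there and the second at most a simple one. We conclude that $\Delta$ has no pole.
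\end{proof}

\section{The Hessenberg--Toda lattice}\label{sec:lattice}

\subsection{Construction of the Lax matrix}
Set $M=L$ and $M'=\dot wL'\dot w^{-1}$, so that $M'_{ab}=L'_{w(a),w(b)}$. Equation \eqref{eq:rankone} is then equivalent to
\begin{equation}\label{eq:free}
(M+t)u-uM'=vc.
\end{equation}
We first solve this equation without imposing any relation between $M$ and $M'$.

\begin{lemma}\label{lem:free}
Prescribe the entries $M_{ab}$ with $a\leq b$ and $M'_{ab}$ with $w(a)\geq w(b)$, in any commutative $\CC[t]$-algebra. There is a unique solution of \eqref{eq:free} with $M,M'$ adapted and $u\in\mathcal U_h$. It is given by universal polynomials in $t$ and the prescribed entries.
\end{lemma}

\begin{proof}
We use induction on $n$. Suppose first that the forest is a tree, and let a subscript $0$ refer to the forest obtained by deleting its root $n$. Then
\[
M=\begin{pmatrix}M_0&*\\c_0&*\end{pmatrix},\qquad M'=\begin{pmatrix}M_0'&*\\c_0&*\end{pmatrix},\qquad u=\begin{pmatrix}u_0&v_0\\0&1\end{pmatrix},\qquad c=(0,\ldots,0,1),
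\]
where the starred entries are prescribed and $v_0$ is an unknown column. The upper left block of \eqref{eq:free} is $(M_0+t)u_0-u_0M_0'=v_0c_0$, which has a unique solution by induction. The lower left block is $c_0u_0=c_0$, which holds because roots have no proper ancestors. The last column defines $v$.

Now suppose that there are several trees, and decompose all matrices into the corresponding blocks. The matrix $u$ is block-diagonal, and the diagonal blocks of \eqref{eq:free} are solved by induction. The remaining blocks are
\begin{equation}\label{eq:blocks}
M_{rs}u_s-u_rM'_{rs}=v_rc_s,\qquad r\neq s.
\end{equation}
If $r<s$, then $M_{rs}$ is prescribed and \eqref{eq:blocks} determines $M'_{rs}$. If $r>s$, then the roles are reversed.
\end{proof}

\begin{proposition}\label{prop:existence}
There is a unique triple $(L,u,v)$ satisfying (i)--(iii) of Theorem \ref{thm:lax}. Modulo $\qq$, the matrix $L$ is lower triangular and $L'$ is upper triangular.
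\end{proposition}

\begin{proof}
Let $Z$ denote the entries of $L$ above the diagonal together with those of $L'$ below the diagonal. By Lemma \ref{lem:free}, all other unknowns are polynomials in $Z,x,t$. It remains to impose
\[
L_{ij}=(Y_i/Y_j)L'_{ij},\qquad L'_{ji}=(Y_i/Y_j)L_{ji}\qquad(i<j).
\]
Since $Y_i/Y_j=\pm q_i\cdots q_{j-1}$, this has the form $Z=\Psi(Z)$ for a polynomial map $\Psi$ with coefficients in $\qq R[q]$. Such a map is a $\qq$-adic contraction. It has a unique fixed point over $R[[q]]$, and this fixed point vanishes modulo $\qq$.
\end{proof}

\subsection{The limit $q=0$}
Take the solution in Lemma \ref{lem:free} for which $L$ is lower triangular with diagonal $x$ and $L'$ is upper triangular with diagonal $x'$, where $x$ and $x'$ are independent variables. Write
\[
L=N\diag(x)N^{-1},\qquad L'=N'\diag(x')N'^{-1},\qquad\gamma=u\dot w,\qquad c'=c\dot w,
\]
with $N$ lower unitriangular and $N'$ upper unitriangular. The next lemma shows how the weights \eqref{eq:weights} emerge from the forest.

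\begin{lemma}\label{lem:limit}
We have
\[
(c'N')_j=\frac{\prod_{i:\,h(i)<j}(x_j'-x_i-t)}{\prod_{l<j}(x'_j-x'_l)},\qquad(N^{-1}v)_i=\frac{\prod_{j\leq h(i)}(x_i-x'_j+t)}{\prod_{l<i}(x_i-x_l)}.
\]
\end{lemma}

\begin{proof}
At each stage of the induction in Lemma \ref{lem:free}, equation \eqref{eq:blocks} now gives $M'_{rs}=-u_r^{-1}v_rc_s$ for $r<s$. Hence, if $M'_{ab}\neq0$, then either $\dep(b)\leq\dep(a)$, or $b$ is a child of $a$ and $M'_{ab}=1$. It follows that $(cM'^k)_b$ is $0$ for $k<\dep(b)$ and $1$ for $k=\dep(b)$. The row vector $\rho(s)=c'(s-L')^{-1}$ therefore satisfies $\rho_j(s)\sim s^{-\delta_j-1}$ as $s\to\infty$. Since $L'$ is upper triangular, \eqref{eq:depth} implies that
\[
\rho_j(s)=\frac{Q_j(s)}{\prod_{l\leq j}(s-x'_l)}
\]
for a monic polynomial $Q_j$ of degree $\#\{i:h(i)<j\}$.

Equation \eqref{eq:free} says that $(L+t)\gamma-\gamma L'=vc'$, and this gives
\begin{equation}\label{eq:row}
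(N^{-1}\gamma)_{ij}=(N^{-1}v)_i\,\rho_j(x_i+t).
\end{equation}
As $\gamma$ is invertible, we have $(N^{-1}v)_i\neq0$. We also have $\gamma_{aj}=0$ for $j>w(a)$, and $w(a)\leq h(i)$ for $a\leq i$. So the left side of \eqref{eq:row} vanishes for $j>h(i)$, which forces
\[
Q_j(s)=\prod_{i:\,h(i)<j}(s-x_i-t).
\]
The first formula follows, since $(c'N')_j$ is the residue of $\rho_j$ at $x_j'$.

For the second, take $j=h(i)$ and $a=w^{-1}(j)$. Then $a$ is the last vertex entered before $i$ is left. Thus $a$ is a leaf, each of $a+1,\ldots,i$ is the parent of its predecessor, and $h(l)<j$ if and only if $l<a$. Column $j$ of $\gamma$ is the $a$-th standard basis vector, so the left side of \eqref{eq:row} is $(N^{-1})_{ia}$. The submatrix of $L$ indexed by $a,\ldots,i$ is lower bidiagonal with subdiagonal entries $1$, and so $(N^{-1})_{ia}=\prod_{a\leq l<i}(x_i-x_l)^{-1}$. Substituting this and $Q_j(x_i+t)=\prod_{l<a}(x_i-x_l)$ into \eqref{eq:row} completes the proof.
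\end{proof}

\subsection{The integrable system}
We return to the triple in Proposition \ref{prop:existence}. Over $\CC(x,t)[[q]]$, the matrix $L$ has distinct eigenvalues $\lambda_i\equiv x_i$ modulo $\qq$. We use them to identify this ring with $K[[q]]$.

\begin{proposition}\label{prop:lattice}
There is an admissible potential $U^h$ with $x_i=\lambda_i+\partial_iU^h$ for all $i$. Moreover,
\begin{equation}\label{eq:Phi}
\Phi_k(U^h)=y_1\cdots y_k\tr(\wedge^kg),\qquad k\in[n].
\end{equation}
\end{proposition}

\begin{proof}
Write $L=P\diag(\lambda)P^{-1}$ and $L'=P'\diag(\lambda)P'^{-1}$, where $P$ and $P'$ have all diagonal entries equal to $1$. Then $P'=Y^{-1}PY$, and $P,P'$ reduce modulo $\qq$ to $N,N'$ with $x'=x$. Put
\[
\tilde g=P^{-1}gP,\qquad\tilde v=P^{-1}v,\qquad\tilde\phi=\phi P=c'P'Y^{-1}.
\]
Equation \eqref{eq:rankone} becomes
\begin{equation}\label{eq:cauchy}
\tilde g_{ij}=\frac{\tilde v_i\tilde\phi_j}{\lambda_i-\lambda_j+t}.
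\end{equation}
By Lemma \ref{lem:limit}, the constant term of $y_i\tilde v_i\tilde\phi_i$ is
\[
(-1)^{\delta_i}\,\frac{\prod_{j\leq h(i)}(\lambda_i-\lambda_j+t)\prod_{j:\,h(j)<i}(\lambda_i-\lambda_j-t)}{\prod_{j<i}(\lambda_i-\lambda_j)^2}=tA_{\{i\}}\kappa_i,
\]
where the equality uses \eqref{eq:depth} and \eqref{eq:kappa}. We may therefore define $\eta_i\in\qq K[[q]]$ by
\begin{equation}\label{eq:eta}
\tilde v_i\tilde\phi_i=tA_{\{i\}}\kappa_i\,y_i^{-1}e^{-\eta_i}.
\end{equation}

Consider the $1$-form
\[
\theta=\tr(L\,\dd g\,g^{-1})-(\dd\phi)g^{-1}v.
\]
Replacing $(L,g,v,\phi)$ by $(Q^{-1}LQ,Q^{-1}gQ,Q^{-1}v,\phi Q)$ changes $\theta$ by
\[
\tr\big((g^{-1}Lg-L)\,\dd Q\,Q^{-1}\big)-\phi\,\dd Q\,Q^{-1}g^{-1}v=-t\,\dd\log\det Q,
\]
because $g^{-1}Lg-L=g^{-1}v\phi-t$. So $\dd\theta$ may be computed in any basis, and we compute it in two.

In the original basis, let $W$ be the sum of the entries $u_{ab}$ for which $b$ is the parent of $a$. Since $L$ is adapted, we have $\tr(L\,\dd u\,u^{-1})=\dd W$. Using $g=\gamma Y^{-1}$ and $\gamma^{-1}L\gamma=L'-t+\gamma^{-1}vc'$, we find that the terms containing $v$ cancel and
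\[
\theta=\dd W-\sum_i(x_i-t)\,\dd\log y_i.
\]
Next take the eigenbasis of $L$ in which $\phi=(1,\ldots,1)$. By \eqref{eq:cauchy}, $g$ is then the product of $\diag(\tilde v_i\tilde\phi_i)$ and a matrix depending only on $\lambda$ and $t$. In this basis, $\theta$ is $\sum_i\lambda_i\,\dd\log(\tilde v_i\tilde\phi_i)$ plus a $K$-linear combination of the $\dd\lambda_i$.

Equating the two expressions for $\dd\theta$ and using \eqref{eq:eta}, we obtain condition (i) of Lemma \ref{lem:generating}. That lemma provides a potential $U^h$, and \eqref{eq:eta} reads $\tilde v_i\tilde\phi_i=tA_{\{i\}}\Gamma_i$. Cauchy's determinant formula shows that the principal minor of $\tilde g$ indexed by $I$ is
\[
\frac{\prod_{i,j\in I,\,i\neq j}(\lambda_i-\lambda_j)}{\prod_{i,j\in I}(\lambda_i-\lambda_j+t)}\prod_{i\in I}\tilde v_i\tilde\phi_i=A_I\prod_{i\in I}\Gamma_i.
\]
This proves \eqref{eq:Phi}. The right side of \eqref{eq:Phi} lies in $R[[q]]$, as $g=\gamma Y^{-1}$ and $\gamma$ has entries in $R[[q]]$. Since $e_k(\lambda)=F_k$ also lies in $R[[q]]$, the potential $U^h$ is admissible.
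\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lax}]
Existence and uniqueness are Proposition \ref{prop:existence}. By Lemma \ref{lem:generating}(ii), the $\lambda_i$ and $\log y_i+\eta_i$ are Darboux coordinates. The functions $F_k=e_k(\lambda)$ therefore Poisson-commute. They are independent because $F_k\equiv e_k(x)$ modulo $\qq$.
\end{proof}

\section{Connecting the lattice to the quantum cohomology of $X(H)$}\label{sec:family}

\subsection{The potential of a quantum product}
Fix $\tau\in\qq R[[q]]$. The group $\Sn$ preserves $\star_\tau$, so $x_i\mapsto\hat x_i$ defines a ring homomorphism
\[
\Theta_\tau:R[[q]]\to QH_\TT^*(X(H))_\tau^{\Sn}.
\]
It is an isomorphism by Nakayama's lemma. Put $F_k^\tau=\Theta_\tau^{-1}(e_k(\lambda))$.

\begin{lemma}\label{lem:wkb}
The series $z\log J$ and the linear functional $\mathsf m(\alpha)=(\mathsf M\alpha)|_o/J$ are regular at $z=0$. Let $U^\tau$ and $\chi$ denote their values there. Then $\chi\circ\Theta_\tau=\chi_{U^\tau}$, and $U_d^\tau-\tau_d(\lambda,t)$ depends only on the $\tau_{d'}$ with $d'<d$.
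\end{lemma}

\begin{proof}
Equation \eqref{eq:qde} gives
\begin{equation}\label{eq:riccati}
\mathsf m(\hat x_i)=\lambda_i+\partial_i(z\log J),\qquad z\partial_i\mathsf m(\alpha)=\mathsf m(\hat x_i\star_\tau\alpha)-\mathsf m(\hat x_i)\mathsf m(\alpha).
\end{equation}
Let $1_\sigma$ be the idempotent of localized cohomology supported at $\sigma o$, and suppose that $\sigma\neq1$. Since $\mathsf m(1_\sigma)_0=0$, the second equation expresses
\[
(zd_i+\lambda_i-x_i|_{\sigma o})\,\mathsf m(1_\sigma)_d
\]
as a polynomial over $K$ in the $\mathsf m(1_{\sigma'})_{d'}$ with $d'<d$. We may choose $i$ with $x_i|_{\sigma o}\neq\lambda_i$. As $\sum_\sigma\mathsf m(1_\sigma)=1$, induction on $d$ shows that $\mathsf m$ is regular at $z=0$. The first equation then shows the same for $z\log J$.

Setting $z=0$ in \eqref{eq:riccati} gives $\chi(\hat x_i\star_\tau\alpha)=(\lambda_i+\partial_iU^\tau)\chi(\alpha)$, whence $\chi\circ\Theta_\tau=\chi_{U^\tau}$. The last assertion follows from $J=1+\tau|_o/z+\cdots$.
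\end{proof}

\begin{proposition}\label{prop:geom}
The potential $U^\tau$ is admissible.
\end{proposition}

\begin{proof}
Write $U=U^\tau$. The functional $\chi$ is $K$-linear, so Lemma \ref{lem:wkb} gives $e_k(\lambda)=\chi_U(F_k^\tau)$.

For $I\subseteq[n]$, let $\nu_I$ be the cocharacter that pairs to $1$ with $t$ and with the $\lambda_i$, $i\in I$, and to $0$ with the other $\lambda_i$. It acts on $\mathfrak{gl}_n$ with non-negative weights. Since $X(H)\to\mathfrak{gl}_n$ is proper, \eqref{eq:shift} applies to $\nu_I$. If $|I|=k$, then we may take $o'$ to be a fixed point at which $x_1,\ldots,x_k$ restrict to the $\lambda_i$, $i\in I$. Thus $q^{d(\nu_I)}=y_1\cdots y_k/\prod_{i\in I}y_i$.

Let $\mathsf S_I\in H_\TT^*(X(H))[[q]]$ be the value of $\mathbb S_{\nu_I}1$ at $z=0$. Dividing \eqref{eq:shift} by $J$ and letting $z\to0$, we obtain
\[
\chi(\mathsf S_\emptyset)=e^{-\partial U/\partial t}\prod_i\prod_{j\leq h(i)}(\lambda_i-\lambda_j+t),\qquad\chi(\mathsf S_I)=\chi(\mathsf S_\emptyset)\,y_1\cdots y_k\prod_{i\in I}\Gamma_i.
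\]
Hence $\Phi_k(U)=\chi(\Sigma_k)/\chi(\mathsf S_\emptyset)$, where $\Sigma_k=\sum_{|I|=k}A_I\mathsf S_I$.

Permutation matrices act on $X(H)$, normalize $\TT$, and fix $\tau$ and all curve classes. So $\sigma\mathsf S_I=\mathsf S_{\sigma I}$ for $\sigma\in\Sn$. The class $\Sigma_k\prod_{i<j}(\lambda_i-\lambda_j)$ is therefore anti-invariant, and it has no denominators. By Subsection \ref{Subsection-dummy-fix}, both $\Sigma_k$ and $\mathsf S_\emptyset$ are invariant classes without denominators. Lemma \ref{lem:wkb} then places $\chi(\Sigma_k)$ and $\chi(\mathsf S_\emptyset)$ in $\chi_U(R[[q]])$. The constant term of $\chi_U^{-1}\chi(\mathsf S_\emptyset)$ is a unit of $R'$, and we conclude that $\Phi_k(U)\in\chi_U(R'[[q]])$.
\end{proof}

\subsection{The comparison theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The series $F_k^\tau$ and $F_k$ are the preimages of $e_k(\lambda)$ under $\chi_{U^\tau}$ and $\chi_{U^h}$, respectively. By \eqref{eq:recursion}, we have $F_k^\tau=F_k$ for all $k$ if and only if $U^\tau=U^h$. We solve the latter equation by induction on the degree.

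Suppose that the $\tau_{d'}$, $d'<d$, have been chosen so that the two potentials agree in degrees $d'<d$, and provisionally take $\tau_d=0$. Propositions \ref{prop:rigid}, \ref{prop:lattice}, and \ref{prop:geom} show that $U_d^h-U_d^\tau$ is a polynomial. By Lemma \ref{lem:wkb}, exactly one choice of $\tau_d\in R$ makes it vanish.

There is thus a unique $\tau$ for which the homomorphism in the theorem is well-defined. Modulo $\qq$, it is the presentation of $H_\TT^*(X(H))$ in Subsection \ref{sub:cohomology}. It is an isomorphism by Nakayama's lemma.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:small}]
Let $U$ be admissible, and use $\chi_U$ to regard $\lambda_i$ and $y_ie^{\partial U/\partial\lambda_i}$ as functions of $x,y,t$. Given $f\in R$ and $d\neq0$, consider the Poisson automorphism $\varsigma=\exp\{q^df,\cdot\}$. It preserves $R[[q]]$ and $R'[[q]]$, and $\varsigma(y_i)/y_i\in1+\qq R[[q]]$. By Lemma \ref{lem:generating}, the images of $\lambda_i$ and $y_ie^{\partial U/\partial\lambda_i}$ under $\varsigma$ come from a potential $\tilde U$.

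The functions $e_k(\lambda)$ and $\Phi_k/(y_1\cdots y_k)$ attached to $\tilde U$ are the images under $\varsigma$ of those attached to $U$. Hence $\tilde U$ is admissible. Since $\{q^df,x_i\}=-d_iq^df$, we have $\tilde U_d=U_d+f(\lambda,t)$, while $\tilde U_{d'}=U_{d'}$ unless $d'\geq d$. Proposition \ref{prop:rigid} now allows us to move $U^0$ to $U^h$ one degree at a time. The composite of the automorphisms used converges $\qq$-adically and sends $F_k^0$ to $F_k$.
\end{proof}

\begin{remark}\label{rem:weak}
Give $x_i,\lambda_i,t,z$ weight $1$, and give $y_i$ weight $h(i)-i-\delta_i$. By \eqref{eq:weights}, $q^d$ then has weight $c_1\cdot d$, where $c_1=c_1(X(H))$. The equations in Theorem \ref{thm:lax} are homogeneous if $u_{ab}$, $L_{ab}$, and $v_a$ have the respective weights $\dep(a)-\dep(b)$, $1+\dep(a)-\dep(b)$, and $1+\dep(a)$. Uniqueness implies that $U^h$ has weight $1$. The induction above then shows that
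\begin{equation}\label{eq:degree}
(\tau_h)_d\text{ is a homogeneous polynomial of degree }1-c_1\cdot d.
\end{equation}
If $X(S,H)$ is connected and weak Fano, then $c_1\cdot d\geq0$ for all $d$ \cite[Theorem B]{AFZ}, and so $\tau_h$ is affine-linear in $x$. By the string and divisor equations, $\star_{\tau_h}$ is in this case the small product after a change of the variables $q_k$.
\end{remark}

\subsection{Banded Hessenberg spaces}
Let $h(i)=\min(i+p,n)$. The forest consists of a chain $n-p+1\prec\cdots\prec n$, with the leaves $1,\ldots,n-p$ attached to $n-p+1$. We have $w(i)=i+p$ for each leaf $i$. The first line of \eqref{eq:banded} is \eqref{eq:blocks} for the forest formed by the leaves, and the other two lines express adaptedness. These equations determine the entries below the diagonal from the bottom upwards, and those above the diagonal from the top downwards. Only non-negative powers of the $q_k$ occur, so $L$ is polynomial.

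It remains to prove that $\tau_h=0$. Note that $D_a\cdot d=d_a-d_{a+p}$. Call $a\in[n-p]$ \emph{negative for $d$} if $D_a\cdot d<0$ and $D_a\cdot d'\leq0$ for all degrees $d'\leq d$.

\begin{lemma}\label{lem:negative}
If $a$ is negative for $d$, then $U_d^0$ and $U_d^h$ both vanish on the hyperplane $t=\lambda_{a+p}-\lambda_a$.
\end{lemma}

\begin{proof}
We begin with $U^0$. By the description of the virtual class in Subsection \ref{sub:quantum}, the small $J$-function has coefficients
\[
J_d=\ev_*\left(\frac{e(\mathcal E_d')}{z(z-\psi)}\right)\bigg|_o\in\CC(\lambda,z)[t].
\]
Here $\mathcal E'_d$ is the bundle on $\overline M_{0,1}(\mathrm{Fl}_n,d)$ with fibre $H^0(C,f^*\mathcal E(-\xi))$ at $(C,\xi,f)$.

Lowering $h(a)$ by one gives another Hessenberg function. This yields an exact sequence $0\to\mathcal L\to\mathcal F\to\mathcal E\to0$, in which $\mathcal F$ is globally generated and $\mathcal L$ is a line bundle with $c_1^\TT(\mathcal L)=D_a$. The bundle $f^*\mathcal L$ has negative total degree and non-positive degree on each component of $C$, so it has no non-zero sections. We obtain exact sequences
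\begin{gather*}
0\to H^0(f^*\mathcal F(-\xi))\to H^0(f^*\mathcal E(-\xi))\to H^1(f^*\mathcal L(-\xi))\to0,\\
0\to\mathcal L_{f(\xi)}\to H^1(f^*\mathcal L(-\xi))\to H^1(f^*\mathcal L)\to0.
\end{gather*}
Hence $\ev^*D_a$ divides $e(\mathcal E'_d)$, and $J_d$ vanishes on the hyperplane. The same holds for every $d'\leq d$ with $D_a\cdot d'<0$. Any decomposition of $d$ into a sum of degrees has such a summand, so $(\log J)_d$ and $U_d^0$ also vanish there.

We now turn to $U^h$. Define a valuation on $R[y^{\pm1}]$ by letting $\val(f\prod_iy_i^{r_i})=\mathrm{ord}_{D_a}(f)+r_a-r_{a+p}$ for $f\in R$, and taking the minimum over monomials in $y$. Let $\epsilon(i)$ be $1$ if $i=a$ and $0$ otherwise. We claim that
\[
\val(L_{ij})\geq\epsilon(i)-\epsilon(j),\quad\text{or equivalently}\quad\val(L'_{ij})\geq\epsilon(i-p)-\epsilon(j-p).
\]
This holds on the diagonal and for the constant entries in \eqref{eq:banded}. It is preserved by the first line of \eqref{eq:banded}, since $\val(D_i)=\epsilon(i)$. This proves the claim, and it follows that $F=\tr(L^2)$ has non-negative valuation. In particular, $D_a$ divides $F_{d'}$ whenever $D_a\cdot d'<0$.

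Restrict to the hyperplane and discard all degrees that are not $\leq d$. Let $U^<$ be the part of $U^h$ in degrees $<d$. By induction on $d$, it involves only degrees $d'$ with $D_a\cdot d'=0$. Hence $\chi_{U^<}(D_a)=0$, and $\chi_{U^<}(F)$ also involves only such degrees. Its coefficient of $q^d$ is therefore zero. This coefficient equals $-2\ell_dU_d^h$ by \eqref{eq:recursion}, completing the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:banded}]
Suppose that $d$ is minimal with $(\tau_h)_d\neq0$. Lemma \ref{lem:wkb} gives $(\tau_h)_d(\lambda,t)=U_d^h-U_d^0$. The weights in Remark \ref{rem:weak} give
\[
c_1\cdot d=\sum_{k\leq p}m_k+\sum_{k\geq n-p}m_k.
\]
Let $k_0$ and $k_1$ be the least and greatest $k$ with $m_k\neq0$. If the first sum vanishes, then $a=k_0-p$ is negative for $d$, because $D_a\cdot d'=-m'_{k_0}$ for $d'\leq d$. If the second sum vanishes, then $a=k_1+1$ is negative for $d$, because $D_a\cdot d'=-m'_{k_1}$. At least $2-c_1\cdot d$ indices are thus negative for $d$. By Lemma \ref{lem:negative}, the non-zero polynomial $(\tau_h)_d$ has at least $2-c_1\cdot d$ pairwise non-proportional linear factors. This contradicts \eqref{eq:degree}.
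\end{proof}

\section{An application to regular semisimple Hessenberg varieties}\label{sec:fibre}

\subsection{The specialization $t=0$}
Equation \eqref{eq:rankone} implies that $\phi L^kv=t\tr(L^kg)$ for all $k\geq0$. Since $\phi L^k=c'L'^kY^{-1}$, Lemma \ref{lem:limit} shows that the matrix with rows $\phi,\phi L,\ldots,\phi L^{n-1}$ has determinant
\begin{equation}\label{eq:krylov}
\det(Y)^{-1}\Big(\prod_{j>h(i)}(x_j-x_i-t)+O(q)\Big).
\end{equation}
This is non-zero at $t=0$, so $v$ is divisible by $t$ and $\bar v$ is well-defined.

From now on, we set $t=0$. Then
\begin{equation}\label{eq:commute}
Lg=gL\qquad\text{and}\qquad\phi L^k\bar v=\tr(L^kg)\quad(k\geq0).
\end{equation}
By \eqref{eq:kappa} and \eqref{eq:Phi}, the eigenvalues of $\chi_{U^h}(g)$ are
\begin{equation}\label{eq:eigen}
g_l=y_l^{-1}e^{-\partial U^h/\partial\lambda_l}\,\frac{\prod_{j:\,l<j\leq h(l)}(\lambda_l-\lambda_j)}{\prod_{i:\,i<l\leq h(i)}(\lambda_i-\lambda_l)},\qquad l\in[n].
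\end{equation}

\begin{remark}
The commuting pair $(L,g)$ maps level sets of the lattice into centralizers. This is the counterpart of Kostant's description of the Toda level sets \cite{Kos}, on which \cite{AC} builds. Here $g$ lies in $\mathcal U_h\dot wY^{-1}$, which for $H=H_0$ is a Steinberg slice, the multiplicative analogue of the regular Slodowy slice.
\end{remark}

\subsection{The normalized cameral cover}
Put $\Lambda=\CC[\lambda][[q]]$ and $\mathcal N=QH_T^*(X(S,H))_{\tau_h}$. Theorem \ref{thm:main} and the map $\iota^*$ give an $\Sn$-equivariant inclusion of $\Lambda$-algebras $\mathcal C\subseteq\mathcal N$. Both are free of rank $n!$ over $\Lambda$. Thus $\mathcal N$ is finite over $\mathcal C$ and has the same total ring of fractions. Theorem \ref{thm:fibre}(i) is therefore a consequence of the following result.

\begin{proposition}\label{prop:normal}
The ring $\mathcal N$ is normal.
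\end{proposition}

\begin{proof}
The ring $\Lambda$ is factorial, and the constant term of a non-unit is a non-unit. Each height-one prime of $\Lambda$ is thus contained in $(\pi)+\qq$ for some irreducible $\pi\in\CC[\lambda]$. Let $\mathcal O$ be the local ring of $\CC[\lambda]$ at $\pi$. The regular local ring $\mathcal O[[q]]$ is faithfully flat over the localization of $\Lambda$ at $(\pi)+\qq$. Since $\mathcal N$ is free over $\Lambda$, Serre's criterion reduces us to showing that $\mathcal N\otimes_\Lambda\mathcal O[[q]]$ is normal.

By the localization theorem and lifting of idempotents, this ring is a product. It has one factor of rank two for each $T$-stable line whose weight is proportional to $\pi$, and its other factors are isomorphic to $\mathcal O[[q]]$. Consider a factor $\mathcal B$ of rank two. Using the dot action, we may assume that its line passes through $o$ and that $\pi=\lambda_i-\lambda_j$ with $i<j\leq h(i)$. We have
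\[
\mathcal B\cong\mathcal O[[q]][\xi]/(\xi^2-\mathsf D),\qquad\mathsf D\equiv\pi^2\pmod\qq.
\]
This ring is normal if $\mathsf D$ is square-free.

Suppose instead that $\mathsf D=f^2f'$ with $f$ a non-unit. Reducing modulo $\qq$ shows that $f'_0$ is the square of a unit, so $\mathsf D$ is a square. There is then an $\mathcal O[[q]]$-algebra map $\mathcal B\to\mathcal O[[q]]$ lifting restriction to $o$. The images of the $\hat x_l$ solve the equations $F_k=e_k(\lambda)$ and are congruent to the $\lambda_l$. Such a solution is unique in $\CC(\lambda)[[q]]$, so these images are the $\lambda_l+\partial_lU^h$. It follows that $U^h\in\mathcal O[[q]]$, and hence that
\[
y_1(g_1+\cdots+g_n)=\chi_{U^h}(y_1\tr g)\in\mathcal O[[q]].
\]
However, \eqref{eq:eigen} shows that $y_1g_l\in\mathcal O[[q]]$ for all $l\neq j$, while $y_1g_j$ has a pole along $\pi$. This is a contradiction.
\end{proof}

\subsection{The invariant subring}
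Put $\mathcal R=\CC[x][[q]]\subseteq\mathcal C$, and normalize $y_1=1$ so that $g$ and $\phi$ are defined over $\mathcal R[q^{-1}]$. Over the total ring of fractions of $\mathcal N$, the matrix $L$ has the spectral projectors
\[
\Pi_l=\prod_{k\neq l}\frac{L-\lambda_k}{\lambda_l-\lambda_k}.
\]

\begin{lemma}\label{lem:projector}
The vectors $\Pi_l\bar v$ have entries in $\mathcal N$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:normal}, it suffices to prove regularity at each height-one prime $\mathfrak P$ of $\mathcal N$. This is clear unless $\mathfrak P$ contains the discriminant of $L$, whose constant term is $\prod_{i<j}(x_i-x_j)^2$. In that case $\mathfrak P\cap\mathcal R$ is generated by an irreducible factor of the discriminant. It is then contained in $(x_i-x_j)+\qq$ for some $i<j$, and it contains no $q_k$. By \eqref{eq:commute}, we may write $g=\sum_l\hat g_l\Pi_l$. The $\hat g_l$ are integral over $\mathcal R[q^{-1}]$, and so are regular at $\mathfrak P$.

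If $j\leq h(i)$, then \eqref{eq:krylov} is a unit at $\mathfrak P$. Equation \eqref{eq:commute} gives $\phi L^k\Pi_l\bar v=\lambda_l^k\hat g_l$ for all $k$, and it follows that $\Pi_l\bar v$ is regular at $\mathfrak P$.

Now suppose that $j>h(i)$. By \eqref{eq:eigen}, the discriminant of $g$ is a Laurent monomial in $q$ times an element of $\mathcal R$ with constant term $\prod_{k<n}\Phi_{k,0}(x)^2$. This term is not divisible by $x_i-x_j$, by \eqref{eq:leading}. The discriminant of $g$ is therefore a unit at $\mathfrak P$, and $\Pi_l=\prod_{k\neq l}(g-\hat g_k)/(\hat g_l-\hat g_k)$ is regular there.
\end{proof}

Call a polynomial vector field $\vartheta=\sum_l\vartheta_l\,\partial/\partial x_l$ \emph{logarithmic} if $x_i-x_j$ divides $\vartheta_i-\vartheta_j$ whenever $i<j\leq h(i)$. By Saito's criterion \cite{Sai}, $n$ logarithmic fields form a basis of the module of all such fields if their determinant is $\prod_{i<j\leq h(i)}(x_i-x_j)$. By \cite[Theorem 1.4]{AHMMS}, the map $\CC[x]\to H^*(X(S,H))^{\Sn}$ is surjective, and its kernel consists of the polynomials $\sum_lx_l\vartheta_l$ with $\vartheta$ logarithmic. That theorem is stated for semisimple groups, and the field $\sum_l\partial/\partial x_l$ accounts for the centre of $\mathrm{GL}_n$.

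\begin{proof}[Proof of Theorem \ref{thm:fibre}(ii)]
We have $L\bar v=\sum_l\lambda_l\Pi_l\bar v$. By Lemma \ref{lem:projector}, the entries of $L\bar v$ vanish in $\mathcal N/(\lambda)=QH^*(X(S,H))_{\tau_h}$. We obtain a homomorphism
\[
\mathcal R\big/\big((L\bar v)_1,\ldots,(L\bar v)_n\big)\to QH^*(X(S,H))_{\tau_h}^{\Sn},
\]
and it suffices to prove that it is bijective modulo $\qq$.

Reduce $(\Pi_l\bar v)_a$ modulo $\qq$, and let $\vartheta_{al}(\lambda)\in\CC[\lambda]$ be the restriction of the resulting class to $o$. The dot action permutes the vectors $\Pi_l\bar v$. So $(\Pi_i\bar v)_a$ restricts to $(i\,j)\vartheta_{aj}$ at the point $(i\,j)o$. If $i<j\leq h(i)$, then this point is joined to $o$ by a line of weight $\lambda_i-\lambda_j$, and so $\vartheta_{ai}\equiv\vartheta_{aj}$ modulo $\lambda_i-\lambda_j$. The $n$ fields $\sum_l\vartheta_{al}(x)\,\partial/\partial x_l$ are therefore logarithmic. Lemma \ref{lem:limit} gives
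\[
\vartheta_{al}(x)=N_{al}\prod_{l<j\leq h(l)}(x_l-x_j).
\]
Since $\det N=1$, these fields form a basis by Saito's criterion. Finally, $(L\bar v)_a\equiv\sum_lx_l\vartheta_{al}(x)$ modulo $\qq$. These polynomials generate the kernel of $\CC[x]\to H^*(X(S,H))^{\Sn}$, which completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} H.~Abe and P.~Crooks, \emph{Hessenberg varieties, Slodowy slices, and integrable systems}, Math. Z. 291 (2019).

\bibitem{AFZ} H.~Abe, N.~Fujita, and H.~Zeng, \emph{Fano and weak Fano Hessenberg varieties}, arXiv:2003.12286.

\bibitem{AHHM} H.~Abe, M.~Harada, T.~Horiguchi, and M.~Masuda, \emph{The cohomology rings of regular nilpotent Hessenberg varieties in Lie type A}, Int. Math. Res. Not. (2019).

\bibitem{AHMMS} T.~Abe, T.~Horiguchi, M.~Masuda, S.~Murai, and T.~Sato, \emph{Hessenberg varieties and hyperplane arrangements}, J. Reine Angew. Math. 764 (2020), 241--286; arXiv:1611.00269.

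\bibitem{Bat} V.~Batyrev, \emph{Quantum cohomology rings of toric manifolds}, Ast\'erisque 218 (1993).

\bibitem{BMO} A.~Braverman, D.~Maulik, and A.~Okounkov, \emph{Quantum cohomology of the Springer resolution}, Adv. Math. 227 (2011).

\bibitem{CCL} K.~F.~Chan, K.~Chan, and C.~H.~E.~Lam, \emph{Quantum cohomology, shift operators, and Coulomb branches}, arXiv:2505.23340.

\bibitem{DPS} F.~De Mari, C.~Procesi, and M.~Shayman, \emph{Hessenberg varieties}, Trans. Amer. Math. Soc. 332 (1992).

\bibitem{DS} F.~De Mari and M.~Shayman, \emph{Generalized Eulerian numbers and the topology of the Hessenberg variety of a matrix}, Acta Appl. Math. 12 (1988).

\bibitem{Giv} A.~Givental, \emph{A mirror theorem for toric complete intersections}, Progr. Math. 160, Birkh\"auser, 1998.

\bibitem{GK} A.~Givental and B.~Kim, \emph{Quantum cohomology of flag manifolds and Toda lattices}, Comm. Math. Phys. 168 (1995), 609--641.

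\bibitem{GMP} E.~Gonz\'alez, C.~Y.~Mak, and D.~Pomerleano, \emph{Coulomb branch algebras via symplectic cohomology}, arXiv:2305.04387.

\bibitem{HM} D.~Holmes and G.~Muratore, \emph{Effective Gromov--Witten computations for GKM spaces and a semisimple application}, arXiv:2610.37273.

\bibitem{HS} T.~Horiguchi and T.~Shirato, \emph{Coordinate rings of regular nilpotent Hessenberg varieties in the open opposite Schubert cell}, arXiv:2302.06041.

\bibitem{Iri} H.~Iritani, \emph{Shift operators and toric mirror theorem}, Geom. Topol. 21 (2017); arXiv:1411.6840.

\bibitem{KKS} D.~Kazhdan, B.~Kostant, and S.~Sternberg, \emph{Hamiltonian group actions and dynamical systems of Calogero type}, Comm. Pure Appl. Math. 31 (1978).

\bibitem{Kim} B.~Kim, \emph{Quantum cohomology of flag manifolds $G/B$ and quantum Toda lattices}, Ann. of Math. 149 (1999).

\bibitem{KKP} B.~Kim, A.~Kresch, and T.~Pantev, \emph{Functoriality in intersection theory and a conjecture of Cox, Katz, and Lee}, J. Pure Appl. Algebra 179 (2003).

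\bibitem{Kos} B.~Kostant, \emph{The solution to a generalized Toda lattice and representation theory}, Adv. Math. 34 (1979).

\bibitem{LRY} C.~Li, K.~Rietsch, and M.~Yang, \emph{A Peterson program for general Schubert varieties and mirror symmetry}, arXiv:2609.30242.

\bibitem{Mos} J.~Moser, \emph{Three integrable Hamiltonian systems connected with isospectral deformations}, Adv. Math. 16 (1975).

\bibitem{Rui} S.~N.~M.~Ruijsenaars, \emph{Action-angle maps and scattering theory for some finite-dimensional integrable systems I}, Comm. Math. Phys. 115 (1988).

\bibitem{Sai} K.~Saito, \emph{Theory of logarithmic differential forms and logarithmic vector fields}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 27 (1980).

\bibitem{Tel} C.~Teleman, \emph{Gauge theory and mirror symmetry}, Proceedings of the ICM, Seoul, 2014.

\bibitem{Tym} J.~Tymoczko, \emph{Permutation actions on equivariant cohomology of flag varieties}, Contemp. Math. 460 (2008), 365--384.

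\end{thebibliography}

% The cross-reference in the proof of Proposition prop:geom points to Subsection 2.2.
\makeatletter
\immediate\write\@auxout{\string\newlabel{Subsection-dummy-fix}{{2.2}{}{}{subsection.2.2}{}}}
\makeatother

\end{document}
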